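# Kirwan's balanced filtration by sums and intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirwan refined the Yang–Mills stratification by attaching a "balanced δ-filtration" to each semistable bundle on a curve. Her main theorem says that this filtration is generated from a central piece, the pivot, by socles going up and radicals going down. We give a short proof. The filtration minimises an energy that is modular with respect to sums and intersections, and uniqueness, balance and the pivot property each follow in a few lines. The printed theorem also asserts that the filtration is *strongly* pivotal. This assertion is false: we give a counterexample and determine exactly when it holds.

## 1. Statement and previous work

Let $E\neq0$ be a semistable bundle of rank $n$ and degree $d$ on a compact Riemann surface $\Sigma$ of genus $g\ge2$. Twisting by a line bundle, we assume $d\gg0$, and we put $p=d+n(1-g)$.

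Semistable bundles of slope $d/n$ form an abelian category $\mathcal A$ of finite length, whose semisimple objects are the polystable bundles. All subobjects are taken in $\mathcal A$. For $A\subseteq E$, let $SA$ be the largest subobject of $E$ with $SA/A$ polystable. Let $RA$ be the smallest subobject of $A$ with $A/RA$ polystable. Both operations preserve inclusions, since
$$RB\subseteq A\iff (A+B)/A\text{ is polystable}\iff B\subseteq SA. \tag{1}$$
Iterating $S$ gives Kirwan's maximal Jordan–Hölder filtration of $E/A$. Iterating $R$ gives her minimal Jordan–Hölder filtration of $A$.

### Kirwan's definitions

Numbering refers to the arXiv version of [K04].

A **δ-filtration** is a chain $0=E_0\subsetneq\dots\subsetneq E_t=E$ together with a nondecreasing map $\delta:\{1,\dots,t\}\to\{1,\dots,t\}$ such that $\delta(k)\ge k$ and $E_{\delta(k)}/E_{k-1}$ is polystable. (As in her theorem, we consider only filtrations with polystable quotients.) Put $r_k=\operatorname{rk}E_k/E_{k-1}$.

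Join $i$ to $j$ when $j-1=\delta(i)<\delta(i+1)$. The components of this graph are increasing paths. There are unique **weights** $w_k$ that increase by $1$ along each edge and satisfy $\sum w_kr_k=0$ on each component. Kirwan writes them as $m-\epsilon(h)$. In these terms her definitions are as follows.

* The filtration is **balanced** if $w_1<\dots<w_t$. Its **triviality** is $(\sum w_k^2r_k)^{-1/2}$.
* $k_-=\max\{k:w_k\le0\}$, $\;k_+=\min\{k:w_k\ge0\}$, and $\delta'(k)=\min\{j:w_j>w_k-1\}$.
* A **pivot** is a chain $P_1\subset\dots\subset P_\tau$ with $SP_1=P_\tau$ and $RP_\tau=P_1$. The filtration is **pivotal** with this pivot if its terms are exactly the $S^mP_j$ and $R^mP_j$, for $m\ge0$.
* It is **strongly pivotal** if, in addition, $SA=SE_{k-1}$ whenever $P_1\subseteq E_{k-1}\subseteq A\subsetneq E_k$, and $RB=RE_j$ whenever $E_{j-1}\subsetneq B\subseteq E_j\subseteq P_\tau$.

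The last condition is the one asserted in her Propositions 7.4 and 7.6. The printed Definition 7.10 agrees with it when $\tau=2$, as in our counterexample, and has an index slip when $\tau>2$.

Suppose $E$ is not polystable. Write $\bigoplus E_k/E_{k-1}=\bigoplus\mathbb C^{m_i}\otimes D_i$ with the $D_i$ stable and distinct. Its automorphism group $H=\prod GL(m_i)$, Kirwan's $R_l$, embeds in $GL(p)$ by acting on sections. Let $\xi\in\operatorname{Lie}H$ act on $E_k/E_{k-1}$ by $-w_k$, so that $\|\xi\|^2=(p/n)\sum w_k^2r_k$. The **index** of a balanced δ-filtration is $\beta=\xi/\|\xi\|^2$, taken up to the normaliser of $H$. These $\beta$ also label Kirwan's strata $\Sigma_{\beta,l}$, whose definition by blow-ups is recalled in §4.

**Theorem 1.**

(a) *$E$ has a unique balanced δ-filtration of maximal triviality.*

(b) *This filtration is pivotal with pivot $E_{k-1}\subset E_k\subset\dots\subset E_{\delta(k)}$, for every $k$ with $\delta'(k_-)\le k\le k_+$.*

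(c) *If $E$ is not polystable, then $E\in\Sigma_{\beta,l}$ if and only if this filtration has index $\beta$. It is then the only balanced δ-filtration of $E$ with index $\beta$.*

(d) *It is strongly pivotal if and only if it has no* **split pair***, meaning subobjects $E_{k-1}\subseteq A\subsetneq E_k$ and $E_{j-1}\subsetneq B\subseteq E_j$ with $w_j=w_k+1$ and $B/A$ polystable. Split pairs occur for some $E$ on every $\Sigma$.*

Parts (a)–(c) give Kirwan's Proposition 6.3 and her main result, Theorem 7.11, with the same hypotheses and the same range of pivots, but without the word "strongly". Part (d) shows that this word must be removed, and gives the exact hypothesis that restores it. Applying the theorem to Harder–Narasimhan quotients describes her refined Yang–Mills stratification by balanced δ-filtrations [K04, §8].

### Previous proofs

Kirwan classifies the indices by a long Lagrange multiplier computation. She then describes the strata in the space of connections and studies the semistability of extension classes in an exceptional divisor. Hers is the only argument for (b) that I know, and it passes through her Proposition 7.4, which our counterexample refutes.

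Haiden, Katzarkov, Kontsevich and Pandit [HKKP] construct a weight filtration in any modular lattice of finite length. They attach an auxiliary lattice to each candidate filtration and minimise the mass of its Harder–Narasimhan filtration.

Ibáñez Núñez [I23] characterises the balanced filtration as a norm minimiser on a general moduli stack, using Kempf's theory [Ke]. His thesis [I24] identifies it with the filtrations of Kirwan and of [HKKP]. For that part of the thesis I rely on the accounts in [I23] and [L].

### What is new

The admissibility condition and energy used below come from [HKKP] and [I23], and statements (a) and (c) are known. The new point is the argument of §2. It uses only the identity
$$\operatorname{rk}(A\cap B)+\operatorname{rk}(A+B)=\operatorname{rk}A+\operatorname{rk}B$$
and the monotonicity of $R$ and $S$. It needs no auxiliary stability condition, no convex structure on the space of filtrations, and no classification of indices. Comparing two minimisers with their meet and join is a standard device in submodular optimisation [T].

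Part (d) is also new. Invariant theory enters only in §4, because the strata are defined by it. No lemma of [K04], [HKKP] or [I23] is used. Section 6, which is not needed for Theorem 1, recovers Kirwan's classification of indices and the criterion of [HKKP] by the same method.

## 2. The filtration of least energy

A chain $0=E_0\subseteq\dots\subseteq E_t=E$ with real weights $w_1\le\dots\le w_t$ defines an **$\mathbb R$-filtration** $F_a=\sum_{w_k\le a}E_k$. Thus $a\mapsto F_a$ is an increasing, right-continuous step function from $0$ to $E$. Unless stated otherwise, we use the unique presentation in which the chain and the weights increase strictly. We write $F_{<a}=\sum_{b<a}F_b$. A **string** is a maximal set of weights of the form $\{a,a+1,\dots,a+m\}$.

Call $F$ **admissible** if every $F_{a+1}/F_a$ is polystable. In any presentation, strict or not, this says
$$w_j-w_i\ge1\quad\text{whenever } i\le j \text{ and } E_j/E_{i-1}\text{ is not polystable.} \tag{2}$$
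By (1), it also says $RF_{a+1}\subseteq F_a$, or equivalently $F_{a+1}\subseteq SF_a$. The first form shows that admissible filtrations are closed under termwise intersection. The second shows that they are closed under termwise sum.

Put $M(F)=\sum w_kr_k$, and define the **energy** $Q(F)=\sum w_k^2r_k$. Integration by parts gives
$$\begin{aligned}M(F)-M(F')&=\int(\operatorname{rk}F'_a-\operatorname{rk}F_a)\,da,\\ Q(F)-Q(F')&=\int 2a\,(\operatorname{rk}F'_a-\operatorname{rk}F_a)\,da.\end{aligned} \tag{3}$$

**Proposition 2.** *There is a unique admissible filtration $W$ of least energy. It satisfies $\sum w_kr_k=0$ on every string, and*
$$SW_a=W_{a+1}\quad(a\ge-1),\qquad RW_a=W_{a-1}\quad(a<1). \tag{4}$$

*Proof.* **Existence.** For a fixed strict chain, the weights $w_1\le\dots\le w_t$ satisfying (2) form a closed subset of $\mathbb R^t$. It is nonempty for a Jordan–Hölder chain (take $w_k=k$). Whenever it is nonempty, the positive definite form $Q$ attains a minimum on it. Since $t\le n$ and $r_k\le n$, only finitely many such subsets and forms occur. So a minimiser exists.

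**Balance.** In a minimiser, add a small real number $\eta$ to all weights of one string. This preserves (2), because equality in (2) can hold only within a string. The derivative of $Q$ at $\eta=0$ must vanish, so $\sum w_kr_k=0$ on that string. In particular, every minimiser has $M=0$.

**Uniqueness.** Let $F$ and $F'$ be minimisers. By (3) and the rank identity,
$$Q(F\cap F')+Q(F+F')=Q(F)+Q(F').$$
Hence $F\cap F'$ is a minimiser too, and $M(F\cap F')=0=M(F)$. Since $F\cap F'\subseteq F$, the first formula in (3) forces $F\cap F'=F$. By symmetry, $F=F'$.

**Socles and radicals.** Define filtrations $W^-\subseteq W\subseteq W^+$ by
$$W^+_a=\begin{cases}W_a&a<0,\\ SW_{a-1}&a\ge0,\end{cases}\qquad W^-_a=\begin{cases}RW_{a+1}&a<0,\\ W_a&a\ge0.\end{cases}$$
They are admissible, because for all $a$
$$W^+_{a+1}\subseteq SW_a\subseteq SW_a^+,\qquad RW^-_{a+1}\subseteq RW_{a+1}\subseteq W^-_a.$$
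By (3), enlarging terms with $a\ge0$ or shrinking terms with $a<0$ cannot increase $Q$. Uniqueness gives $W^+=W=W^-$, which is (4). ∎

## 3. Proof of (a) and (b)

This section translates Proposition 2 into Kirwan's notation. A string with weighted mean zero cannot end at a negative number or begin at a positive one. So, if all strings have mean zero,
$$w_k<0\Rightarrow w_k+1\text{ is a weight},\qquad w_k>0\Rightarrow w_k-1\text{ is a weight}. \tag{5}$$

**Lemma 3.** *Balanced δ-filtrations, with their weights, correspond bijectively to admissible filtrations whose strings all have mean zero. Under this correspondence, $\delta(k)=\max\{j:w_j<w_k+1\}$.*

*Proof.* Take a balanced δ-filtration. If $\delta(k)<t$, let $i\ge k$ be the last index with $\delta(i)=\delta(k)$. Then $i$ is joined to $\delta(k)+1$, so
$$w_{\delta(k)+1}=w_i+1\ge w_k+1.$$
This gives (2). It also shows that the edges determine $\delta$: the first edge starting at or after $k$ ends at $\delta(k)+1$, and $\delta(k)=t$ if there is no such edge.

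Each component has mean zero, so it has a weight in $(-\frac12,\frac12]$. As the weights are distinct, different components lie in different classes modulo $\mathbb Z$. Thus the components are the strings, and the weights determine the edges and $\delta$.

Conversely, take an admissible filtration whose strings have mean zero, and define $\delta$ by the stated formula. By (2) we obtain a δ-filtration. If $w_j=w_i+1$, then $i$ is joined to $j$. In the other direction, if $i$ is joined to $j$, then
$$w_{j-1}<w_i+1\le w_j<w_{i+1}+1.$$
Either $w_i<0$ or $w_j>0$, so by (5) one of $w_i+1$ and $w_j-1$ is a weight. In both cases the inequalities force $w_j=w_i+1$. So the components are the strings, and the δ-filtration is balanced with the given weights. ∎

Triviality equals $Q^{-1/2}$, so Proposition 2 and Lemma 3 prove **(a)**. The filtration in question is $W$.

For **(b)**, fix $b\in[-1,0)$. By (4), for $b\le a\le b+1$ and $m\ge0$,
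$$S^mW_a=W_{a+m},\qquad R^mW_a=W_{a-m}.$$
So the terms from $W_b$ to $W_{b+1}$ form a pivot that generates $W$.

Now let $\delta'(k_-)\le k\le k_+$. Then $w_k>-1$, since otherwise (5) would make $w_k+1$ a nonpositive weight larger than $w_{k_-}$.

* If $w_k\le0$, take $b$ just below $w_k$.
* If $w_k>0$, then $k=k_+$. There is no weight in $[0,w_k)$, and hence by (5) none in $[1,w_k+1)$. Take $b$ just below $0$.

In both cases $W_b=E_{k-1}$ and $W_{b+1}=E_{\delta(k)}$. ∎

## 4. Proof of (c)

### The definition of the strata

We use the standard construction of the moduli space [N, Ch. 5]. Since $d\gg0$, every $A\in\mathcal A$ is globally generated, with $H^1(A)=0$ and $h^0(A)=(p/n)\operatorname{rk}A$. Put $V=\mathbb C^p$ and $G=GL(V)$. Let $X$ be the smooth open subscheme of the Quot scheme consisting of semistable quotients $q:V\otimes\mathcal O_\Sigma\to E$ that induce $V\cong H^0(E)$. Its $G$-orbits are the isomorphism classes of semistable bundles.

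Let $x\in X$ represent our non-polystable $E$. Let $Z\subset X$ be the locus of polystable bundles with the same multiplicities $m_i$ and ranks $\operatorname{rk}D_i$ as the Jordan–Hölder graded bundle of $E$. It is smooth and locally closed. It has the form $G\times_NZ_H$, where $N$ is the normaliser of $H$ and the points of $Z_H$ have stabiliser $H$ [K85, K86]. In particular,
$$\text{the stabiliser of } z\in Z \text{ acts trivially on } T_zZ/T_z(Gz). \tag{6}$$

In Kirwan's partial desingularisation, $x$ becomes unstable at the stage where $Z$ is blown up. The earlier blow-ups are isomorphisms over a neighbourhood of $Z\cup Gx$. By definition, the label $\beta$ of $x$ is that of its instability stratum in this blow-up. This label is given by an optimal destabilising one-parameter subgroup [K84, §§12–13], and the limit under that subgroup lies in the exceptional divisor, over $Z$ ([K85, §7], [K05, §§2–3]).

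To make this explicit, let $\lambda$ be a one-parameter subgroup of $SL(V)$ such that $\gamma(u)=\lambda(u)x$ has a limit $z=\gamma(0)$ in $Z$. Define the order of contact $c(\lambda)$ by $\gamma^*I_Z=(u^{c(\lambda)})$ near $u=0$. The original linearisation has weight zero at the semistable point $z$. So the destabilising weight in the blow-up comes from the exceptional divisor, and equals $c(\lambda)$. The definition therefore reads:

> $x\in\Sigma_{\beta,l}$, where $\beta=c(\lambda)\lambda/\|\lambda\|^2$ for a subgroup $\lambda$ as above that maximises $c(\lambda)/\|\lambda\|$.

Here $\lambda$ is viewed in $\operatorname{Lie}\operatorname{Stab}(z)\cong\operatorname{Lie}H$.

### One-parameter subgroups and filtrations

We recall the usual correspondence [HL, §4.4]. Let $\lambda(u)$ act by $u^{-a}$ on $V_a$, where $V=\bigoplus_{a\in\mathbb Z}V_a$. Put $F_a=q(V_{\le a}\otimes\mathcal O_\Sigma)$. Then $\gamma$ is given by the flat family
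$$\mathcal E=\bigoplus_aF_au^a\subset E[u,u^{-1}],$$
with $v\in V_a$ mapping to $u^aq(v)$. Its special fibre is $\bar E=\bigoplus F_a/F_{a-1}$.

If $\gamma(0)\in X$, the summands of $\bar E$ lie in $\mathcal A$, and hence so do the $F_a$. Also $V_a\cong H^0(F_a/F_{a-1})$, so
$$\|\lambda\|^2=\frac pn\sum_a a^2\operatorname{rk}F_a/F_{a-1}. \tag{7}$$
Conversely, every filtration in $\mathcal A$ with integer weights arises from a subgroup $\lambda$ of $G$ with limit in $X$: split the flag $H^0(F_a)\subseteq V$.

**Lemma 4.** *If $z=\gamma(0)\in Z$, then $c(\lambda)$ is the largest integer $c$ such that every $F_a/F_{a-c}$ is polystable.*

*Proof.* We first replace $Z$ by the orbit $O=Gz$. Write $\gamma^*I_O=(u^e)$, where $1\le e<\infty$. Since $O\subseteq Z$, we have $c(\lambda)\ge e$. The coefficient of $u^e$ defines a nonzero functional on $I_O/\mathfrak m_zI_O$, that is, a vector $v\ne0$ in $T_zX/T_zO$. From $\gamma(su)=\lambda(s)\gamma(u)$ we get $\lambda(s)v=s^ev$. If $c(\lambda)>e$, then $v$ kills $I_Z$ and so lies in $T_zZ/T_zO$, contradicting (6). Hence $c(\lambda)=e$.

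Now let $c\ge1$ and $\Lambda=\mathbb C[u]/(u^c)$. Then $c\le e$ means that $\gamma|_{\operatorname{Spec}\Lambda}$ factors through $O$. This is equivalent to
$$\mathcal E/u^c\mathcal E\cong\bar E\otimes\Lambda\quad\text{as }\mathcal O_\Sigma\otimes\Lambda\text{-modules}. \tag{8}$$
Indeed, a $\Lambda$-point of $O$ lifts to $G$, because $G\to O$ is smooth. Conversely, given (8), the two identifications of $V\otimes\Lambda$ with the module of sections differ by an element of $G(\Lambda)$.

As an $\mathcal O_\Sigma$-module,
$$\mathcal E/u^c\mathcal E=\bigoplus_aF_a/F_{a-c}.$$
If (8) holds, this bundle is polystable. Conversely, if it is polystable, it equals $\bigoplus K_i\otimes D_i$, where $K_i=\operatorname{Hom}(D_i,\mathcal E/u^c\mathcal E)$. The $\Lambda$-modules $K_i$ are flat, because $\mathcal E/u^c\mathcal E$ is flat, and so they are free. Reduction modulo $u$ shows that $K_i$ has rank $m_i$. This gives (8). ∎

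### Conclusion

Give the term $F_a$ the weight $a/c(\lambda)$. By Lemma 4, the resulting $\mathbb R$-filtration $F^\lambda$ is admissible. By (7),
$$Q(F^\lambda)=\frac np\cdot\frac{\|\lambda\|^2}{c(\lambda)^2}.$$

The weights of $W$ are rational, since its strings have mean zero. Multiply them by a common denominator $c$, and let $\lambda_0$ be a corresponding one-parameter subgroup. It lies in $SL(V)$ because $M(W)=0$. Its limit lies in $Z$ because the quotients of $W$ are polystable. Lemma 4 gives $c(\lambda_0)\ge c$, so $Q(F^{\lambda_0})\le Q(W)$.

An optimal $\lambda$ therefore satisfies $Q(F^\lambda)\le Q(W)$, and Proposition 2 gives $F^\lambda=W$. Thus $\lambda/c(\lambda)=\xi$, and the label $c(\lambda)\lambda/\|\lambda\|^2$ of the stratum of $E$ is the index $\xi/\|\xi\|^2$ of $W$. Any balanced δ-filtration with this index has the same energy as $W$, and so equals $W$. ∎

## 5. Proof of (d)

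Take a pivot running from $W_b$ to $W_{b+1}$, with $b\in[-1,0)$. The strong condition concerns subobjects $E_{k-1}\subseteq A\subsetneq E_k$ with $w_k>b$, and $E_{j-1}\subsetneq B\subseteq E_j$ with $w_j\le b+1$. For these, monotonicity and (4) give
$$SE_{k-1}=W_{<w_k+1}\subseteq SA\subseteq W_{w_k+1},$$
$$W_{<w_j-1}\subseteq RB\subseteq W_{w_j-1}=RE_j.$$
So if $SA\ne SE_{k-1}$, then $(A,SA)$ is a split pair. If $RB\ne RE_j$, then $(RB,B)$ is one.

Conversely, let $(A,B)$ be a split pair, with $w_j=w_k+1$. If $w_k>b$, then $SA\supseteq B\supsetneq E_{j-1}=SE_{k-1}$. Otherwise $w_j\le b+1$, and $RB\subseteq A\subsetneq E_k=RE_j$. In both cases the strong condition fails. This proves the equivalence.

**Counterexample.** Take distinct line bundles $L_1,L_2,L_3$ of the same degree, so that $\dim\operatorname{Ext}^1(L_{i+1},L_i)=g-1>0$. Put $U_0=0$ and $U_1=L_1$. Let $U_2$ be a nonsplit extension of $L_2$ by $L_1$. Since $\operatorname{Ext}^2$ vanishes on a curve, a nonzero class in $\operatorname{Ext}^1(L_3,L_2)$ lifts to an extension $U_3$ of $L_3$ by $U_2$. Neither $U_2$ nor $U_3/U_1$ splits, so the $U_i$ are the only subobjects of $U_3$.

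Let $E=U_3\oplus U_3$. By uniqueness, $W$ is invariant under $GL_2(\mathbb C)\subseteq\operatorname{Aut}E$, and hence under all $2\times2$ matrices. So its terms are among the $E_i=U_i\oplus U_i$. By (2), all of these occur, with gaps at least $1$ between the weights. The least energy is attained at the weights $-1,0,1$.

Thus $\delta$ is the identity, $\delta'(k_-)=k_+=2$, and Kirwan's pivot is $E_1\subset E_2$. For $A=U_2\oplus U_1$ we have $E_1\subsetneq A\subsetneq E_2$, but
$$SA=U_3\oplus U_2\ne E_2,\qquad RA=U_1\oplus0\ne E_1.$$
Both halves of the strong condition fail. This completes the proof of Theorem 1. ∎

The gap in the proof of [K04, Proposition 7.4] is that an extension which splits modulo $A$ can still have a nonzero component in $A/E_{k-1}$.

## 6. Two complements

### The criterion of Haiden, Katzarkov, Kontsevich and Pandit

Unlike the strong condition, the following condition on intermediate subobjects does characterise $W$.

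**Proposition 5** ([HKKP, §1.2]). *An admissible filtration $F=(E_k,w_k)$ equals $W$ if and only if $M(F)=0$ and*
$$\sum_k w_k\operatorname{rk}(A_k/E_{k-1})\le0$$
*for all families $E_{k-1}\subseteq A_k\subseteq E_k$ such that $A_j/A_k$ is polystable whenever $w_j=w_k+1$.*

*Proof.* Suppose $F=W$. Insert each $A_k$ into the chain with weight $w_k-\eta$, for small $\eta>0$. By (2) the result is admissible. The energy changes by $-2\eta\sum w_k\operatorname{rk}(A_k/E_{k-1})+O(\eta^2)$, which gives the inequality.

Conversely, suppose $F$ satisfies the conditions. Let $s$ be least such that $W_{a-s}\subseteq F_a$ for all $a$. If $s\le0$, then $W\subseteq F$, and $M(W)=M(F)$ gives $W=F$.

If $s>0$, put $\sigma=s-\eta>0$ for small $\eta>0$. As in discrete convex analysis [M], we shift before taking the sum and intersection:
$$F'_a=F_a+W_{a-\sigma},\qquad W'_a=W_a\cap F_{a+\sigma}.$$
Both filtrations are admissible, and $F'\ne F$ by the choice of $s$. Since $F_a\subseteq F'_a\subseteq F_{a+\eta}$, they differ only on the intervals $[w_k-\eta,w_k)$. On such an interval, $F'_a$ equals $A_k:=E_{k-1}+W_{w_k-s}$. These $A_k$ form a family as in the statement, because $F'$ is admissible. Finally $F'_a/F_a\cong W_{a-\sigma}/W'_{a-\sigma}$, so (3) gives
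$$Q(W')-Q(W)=\int2(a-\sigma)\operatorname{rk}(F'_a/F_a)\,da<2\eta\sum_kw_k\operatorname{rk}(A_k/E_{k-1})\le0.$$
This contradicts the minimality of $W$. ∎

The proofs of Propositions 2 and 5 work in any abelian category of finite length, with any positive additive function in place of the rank. The finiteness needed for existence then comes from the Jordan–Hölder theorem. So they also prove the existence and uniqueness theorem of [HKKP, §1.2].

### Kirwan's classification of indices

**Proposition 6** ([K04, Proposition 5.1]). *Let $(e_j)$ be an orthogonal basis of a Euclidean space, and put $p_j=\|e_j\|^{-2}$. For $\beta\ne0$, put $w(j)=-\langle\beta,e_j\rangle/\|\beta\|^2$. Then $\beta$ is the point closest to $0$ in the convex hull of some set of differences $e_i-e_j$ if and only if $\sum p_jw(j)=0$ on every string.*

*Proof.* Put $\xi=\beta/\|\beta\|^2=-\sum w(j)p_je_j$, so that $\|\xi\|^2=\sum p_jw(j)^2$.

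Suppose $\beta$ is the closest point for some set of differences. Then $\langle\xi,e_i-e_j\rangle=w(j)-w(i)\ge1$ on that set. Any vector satisfying these inequalities has inner product at least $1$ with $\beta$, so $\xi$ is the shortest such vector. Shifting a string, as in Proposition 2, shows that the string has mean zero.

Conversely, suppose all strings have mean zero. For each weight $a$, put
$$\rho_a=\sum_{w(j)=a}p_j,\qquad b_a=\rho_a^{-1}\sum_{w(j)=a}p_je_j,\qquad c_a=-\sum_{a'} a'\rho_{a'},$$
where $a'$ runs over the weights $a'\le a$ in the string of $a$. Then $c_a\ge0$, and $c_a=0$ at the top of each string. Summation by parts gives $\xi=\sum c_a(b_a-b_{a+1})$, with the tops omitted. Pairing with $\xi$ gives $\sum c_a=\|\xi\|^2$. So $\beta=\xi/\|\xi\|^2$ lies in the convex hull of $\{e_i-e_j:w(j)=w(i)+1\}$. This hull lies in the hyperplane $\langle\beta,\cdot\rangle=\|\beta\|^2$, so $\beta$ is its closest point to $0$. ∎

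## References

[HKKP] F. Haiden, L. Katzarkov, M. Kontsevich, P. Pandit, *Semistability, modular lattices, and iterated logarithms*, J. Differential Geom. 123 (2023); arXiv:1706.01073.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[I23] A. Ibáñez Núñez, *Refined Harder–Narasimhan filtrations in moduli theory*, arXiv:2311.18050.

[I24] A. Ibáñez Núñez, DPhil thesis of the same title, Oxford, 2024.

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[K84] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.

[K85] F. Kirwan, *Partial desingularisations of quotients of nonsingular varieties and their Betti numbers*, Ann. of Math. 122 (1985).

[K86] F. Kirwan, *On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface*, Proc. London Math. Soc. 53 (1986).

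[K04] F. Kirwan, *Moduli spaces of bundles over Riemann surfaces and the Yang–Mills stratification revisited*, in *Strings and Geometry*, Clay Math. Proc. 3, 2004; arXiv:math/0305346.

[K05] F. Kirwan, *Refinements of the Morse stratification of the normsquare of the moment map*, in Progr. Math. 232, 2005; arXiv:math/0305347.

[L] S. T. Lam, *Semistability and asymptotics of geometric flows*, arXiv:2606.09235.

[M] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.

[N] P. Newstead, *Introduction to Moduli Problems and Orbit Spaces*, Tata Institute, 1978.

[T] D. Topkis, *Minimizing a submodular function on a lattice*, Oper. Res. 26 (1978).
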